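\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{counterexample}{Counterexample}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Proj}{\mathbf{P}^{d-1}}
\newcommand{\sph}{S^{d-1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Obj}{\mathscr{X}}
\newcommand{\Sym}{\mathscr{S}}
\newcommand{\Orb}{\mathscr{K}}
\newcommand{\Prob}{\mathbb{P}}

\title[Convergence of Markov symmetrizations]
  {A short proof of the convergence\\ of Markov symmetrizations}
\author{Claude}
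\date{Autonomous unpublished manuscript}
\subjclass[2020]{60D05 (47H40, 60J05)}

\begin{document}

\begin{abstract}
Dekeyser and Van Schaftingen showed that Steiner symmetrizations along a
Markov process drive every set of finite measure to a ball, provided that
the process has a recurrent point at which a continuity and a
discrimination condition hold. We give a short and self-contained proof.
It rests on the first Borel--Cantelli lemma and on the fact that a
monotone sequence crosses a given level at most once. The argument allows
the recurrent point to be random, and it applies also to cap
symmetrizations and polarizations.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Steiner symmetrizations in Markov directions}

Let $X\subseteq\R^d$ be a set of finite Lebesgue measure $m(X)$. Its
Steiner symmetrization $X^u$ in a direction $u$ of the projective space
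$\Proj$ is obtained by gathering the mass of $X$, on each line parallel
to $u$, into a segment centered on $u^\perp$. Its spherical rearrangement
$X^\star$ is the ball of measure $m(X)$ centered at the origin. Many
geometric inequalities are proved by approaching $X^\star$ with iterates
$X^{u_1\dots u_n}$, and one would like to know which sequences of
directions are suitable for this.

A dense sequence of directions need not be suitable~\cite{BKLYZ,BF}, even
though the iterates of a convex body always converge up to
rotations~\cite{Ulivelli}. Independent uniform directions are almost surely
suitable, as shown by Mani-Levitska~\cite{Mani} for convex bodies and by
Van Schaftingen~\cite{VS} and Vol\v{c}i\v{c}~\cite{Volcic} for more general
sets. Other distributions and rates of convergence are treated
in~\cite{BF,CD}, and other operations on convex bodies in~\cite{KS}.

Dekeyser and Van Schaftingen~\cite{DVS} replaced independence by the Markov
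property. Let $(S_n)_{n\ge1}$ be a time-homogeneous Markov process in a
space $\Sym$, and let $P^k_s$ be the joint law, on $\Sym^k$, of the $k$
states that follow the state $s$. Thus, for $n,k\geq1$ and every Borel set
$O\subseteq\Sym^k$, almost surely
\begin{equation}\label{eq:markov}
  \Prob\bigl((S_{n+1},\dots,S_{n+k})\in O \bigm| S_1,\dots,S_n\bigr)
  =P^k_{S_n}(O).
\end{equation}
Their main result is the following.

\begin{theorem}[{\cite[Theorem 1.2]{DVS}}]\label{thm:steiner}
Let $(S_n)_{n\ge1}$ be a time-homogeneous Markov process in $\Sym=\Proj$.
Suppose that some point $s_\star\in\Sym$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{rec} \textup{(Recurrence)} Each neighborhood of $s_\star$ is
almost surely visited infinitely often.
\item\label{cont} \textup{(Continuity)} For each $k\ge1$ and each open set
$O\subseteq\Sym^k$, the function $s\mapsto P^k_s(O)$ is lower
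semicontinuous at $s_\star$.
\item\label{disc} \textup{(Discrimination)} For each set $Y$ of finite
measure with $m(Y\Delta Y^\star)>0$, there is $k\ge1$ such that
\[
  P^k_{s_\star}\bigl(\{(u_1,\dots,u_k)\in\Sym^k :
  m(Y\Delta Y^{u_k})>0\}\bigr)>0 .
\]
\end{enumerate}
Then each set $X\subseteq\R^d$ of finite measure satisfies
$m(X^{S_1\dots S_n}\Delta X^\star)\to0$ almost surely.
\end{theorem}

The only earlier proof known to us is the original one. It moves an
infimum through a conditional expectation, deduces a convergence criterion
along stopping times, and checks this criterion by showing that a series of
infima diverges, using the strong Markov property and several extractions
of subsequences \cite[Lemma~2.6, Propositions~2.7 and~2.9]{DVS}.

We replace these steps by a count. As in~\cite{DVS}, we use the asymmetry
\begin{equation}\label{eq:asym}
  \A(X)=\int_X\phi(x)\,dx,\qquad \phi(x)=\frac{|x|^2}{1+|x|^2},
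\end{equation}
which is nonincreasing along $X_n=X^{S_1\dots S_n}$. Let $Y\neq Y^\star$.
Each time that $(X_n,S_n)$ is close to $(Y,s_\star)$, the asymmetry has
probability at least $p>0$ of falling through a fixed level during the next
$k$ steps. It can fall through this level only once, so the expected number
of such times is at most $k/p$. Hence $(Y,s_\star)$ is not a cluster point
of $(X_n,S_n)$, and compactness finishes the proof.

The closest precedent is the treatment of independent, identically
distributed polarizations by Burchard and Fortier \cite[Theorem~2.2]{BF},
who identify subsequential limits by means of a decreasing functional; see
also~\cite{Volcic}. The count is the classical proof that an inessential
state of a Markov chain is transient (compare \cite[Chapter~8]{MT}), and
the conclusion is in the spirit of Kushner's invariance
principle~\cite{Kushner}. Our contribution is the observation that this
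count, applied locally to the pair $(X_n,S_n)$, is all that
Theorem~\ref{thm:steiner} requires.

In~\cite{DVS} the point $s_\star$ has to be deterministic, so it cannot be
supplied by the compactness of $\Proj$. Our proof has no such restriction,
and this gives a characterization.

\begin{corollary}\label{cor:iff}
Suppose that a transition function on $\Proj$ satisfies \ref{cont} at every
point. Then the conclusion of Theorem~\ref{thm:steiner} holds for all
initial distributions if and only if \ref{disc} holds at every point.
\end{corollary}

When $P^1_s$ does not depend on $s$, we recover the criterion for
independent directions \cite[Theorem~1.1]{DVS}.

\subsection{Cap symmetrizations and polarizations}

These two families, defined in Section~\ref{sec:cap}, are parametrized by
$\sph\times[0,+\infty)$. The parameters in $\sph\times\{0\}$ can move a set
without changing its asymmetry, so the discrimination condition has to
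avoid them.

\begin{theorem}\label{thm:cap}
Let $(S_n)_{n\ge1}$ be a time-homogeneous Markov process in
$\Sym=\sph\times[0,+\infty)$, acting by cap symmetrizations or by
polarizations. Suppose that $s_\star\in\Sym$ satisfies \ref{rec} and
\ref{cont}, and that for each set $Y$ of finite measure with
$m(Y\Delta Y^\star)>0$ there is $k\ge1$ such that
\begin{equation}\label{eq:disccap}
  P^k_{s_\star}\bigl(\{(u_1,\dots,u_k)\in(\sph\times(0,+\infty))^k :
  m(Y\Delta Y^{u_k})>0\}\bigr)>0 .
\end{equation}
Then each set $X\subseteq\R^d$ of finite measure satisfies
$m(X^{S_1\dots S_n}\Delta X^\star)\to0$ almost surely.
\end{theorem}

This is \cite[Theorem~1.3]{DVS}, with the hypothesis that is used in its
proof. The formula printed in the arXiv version lets the last parameter
$u_k$ lie in $\sph\times\{0\}$. With that reading the statement is false,
as we show in Section~\ref{sec:counter}.

\subsection{Organization of the paper}

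Section~\ref{sec:abstract} contains the whole probabilistic argument, in an
abstract setting adapted from~\cite{DVS}. In Section~\ref{sec:steiner} we
check that Steiner symmetrizations fit into this setting, which proves
Theorem~\ref{thm:steiner} and Corollary~\ref{cor:iff}. The geometric facts
involved are classical and are stated without proof in
\cite[Proposition~3.5]{DVS}; we prove them, so that nothing beyond textbook
measure theory is assumed. Sections~\ref{sec:cap} and~\ref{sec:counter}
concern only Theorem~\ref{thm:cap}.

\section{An abstract convergence result}\label{sec:abstract}

\subsection{Setting}

Let $(\Obj,\rho)$ be a metric space and let $\Sym$ be a separable
metrizable space. We are given maps $(X,s)\mapsto X^s$ from
$\Obj\times\Sym$ to $\Obj$ and $X\mapsto X^\star$ from $\Obj$ to $\Obj$,
and a function $\A:\Obj\to\R$. For a word $w=(s_1,\dots,s_k)$ we write
$X^w=X^{s_1\dots s_k}$, where $s_1$ acts first. The \emph{orbit} of $X$
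consists of $X$ and of all the $X^w$. We assume, for all $X,Y\in\Obj$ and
$s\in\Sym$:
\begin{enumerate}[label=(\alph*)]
\item\label{a} $\rho(X^s,Y^s)\le\rho(X,Y)$, and $s\mapsto X^s$ is
continuous;
\item\label{b} $X^{s\star}=X^\star=X^{\star s}$, and $\star$ is continuous;
\item\label{c} $\A(X^s)\le\A(X)$, and $\A$ is continuous;
\item\label{d} the orbit of $X$ has compact closure.
\end{enumerate}
By \ref{a}, the map $(X,w)\mapsto X^w$ is continuous on
$\Obj\times\Sym^k$.

\subsection{Convergence along a Markov process}

Fix a time-homogeneous Markov process $(S_n)_{n\ge1}$ in $\Sym$ and an
element $X\in\Obj$, and put $X_n=X^{S_1\dots S_n}$.

\begin{definition}
A point $s\in\Sym$ is \emph{regular} if the continuity condition \ref{cont}
holds at $s$ and if, for each $Y\in\Obj$ with $Y\ne Y^\star$, there is
$k\geq1$ such that
\[
  P^k_s\bigl(\{w\in\Sym^k:\A(Y^w)<\A(Y)\}\bigr)>0 .
\]
\end{definition}

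\begin{lemma}\label{lem:count}
If $s$ is regular and $Y\ne Y^\star$, then $(Y,s)$ has an open neighborhood
$V$ such that $\sum_n\Prob\bigl((X_n,S_n)\in V\bigr)<+\infty$.
\end{lemma}

\begin{proof}
As the support of $P^k_s$ has full measure, there are $k\ge1$ and a word
$w_0$ in this support with $\A(Y^{w_0})<\A(Y)$. Fix $c$ strictly between
these two numbers. By continuity, there are open sets $W\ni Y$ and
$O\ni w_0$ such that
\[
  \A(Z^w)<c<\A(Z)\qquad\text{for all $Z\in W$ and $w\in O$.}
\]
Since $P^k_s(O)>0$, condition \ref{cont} gives $p>0$ and an open set
$U\ni s$ such that $P^k_t(O)\ge p$ for all $t\in U$. Put $V=W\times U$ and
\[
  E_n=\{(X_n,S_n)\in V\}\cap\{(S_{n+1},\dots,S_{n+k})\in O\}.
\]
On $E_n$ we have $\A(X_{n+k})<c<\A(X_n)$. The sequence $\A(X_j)$ is
nonincreasing, so $E_n$ excludes every $E_j$ with $j\ge n+k$. Hence at most
$k$ of these events occur together. Since $(X_n,S_n)$ is a function of
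$S_1,\dots,S_n$, the Markov property~\eqref{eq:markov} yields
\[
  p\sum_n\Prob\bigl((X_n,S_n)\in V\bigr)\le\sum_n\Prob(E_n)\le k.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:abstract}
Almost surely, if the sequence $(S_n)_{n\ge1}$ has a regular cluster point,
then $X_n\to X^\star$.
\end{proposition}

\begin{proof}
Let $\Orb$ be the closure of the orbit of $X$. By \ref{b}, every $Y\in\Orb$
satisfies $Y^\star=X^\star$. Thus Lemma~\ref{lem:count} applies at each
point of
\[
  N=\{(Y,s)\in\Orb\times\Sym : Y\ne X^\star\text{ and $s$ is regular}\}.
\]
Since $\Orb\times\Sym$ has a countable base, countably many of the
neighborhoods $V$ cover $N$. By the Borel--Cantelli lemma, almost surely
each of them is visited only finitely often, and then $(X_n,S_n)$ has no
cluster point in $N$.

Fix such an outcome, and suppose that $S_{n_j}\to s$ with $s$ regular. By
\ref{d} we may assume that $X_{n_j}\to Y\in\Orb$. As $(Y,s)\notin N$, we
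have $Y=X^\star$. Finally, $\rho(X_n,X^\star)$ is nonincreasing by \ref{a}
and \ref{b}, so the whole sequence converges to $X^\star$.
\end{proof}

\section{Examples}

From now on $\Obj$ is the space of Borel subsets of $\R^d$ of finite
measure, modulo null sets, with $\rho(X,Y)=m(X\Delta Y)$. It is complete,
being closed in $L^1(\R^d)$, and every Lebesgue measurable set of finite
measure has a representative in it. The asymmetry is given
by~\eqref{eq:asym}. Both $\A$ and $\star$ are $1$-Lipschitz, because
$0\le\phi\le1$ and $\rho(X^\star,Y^\star)=|m(X)-m(Y)|$. We write $B_t$ for
the open ball of radius $t$ centered at the origin.

\subsection{Steiner symmetrizations}\label{sec:steiner}

We represent a direction by a unit vector $u$. For a Borel set $X$ and
$y\in u^\perp$, let $X[y]=\{\tau\in\R:y+\tau u\in X\}$, and let $|X[y]|$ be
the length of this section. The Steiner symmetrization of $X$ is the Borel
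set
\[
  X^u=\{y+\tau u : y\in u^\perp,\ 2|\tau|<|X[y]|\}.
\]

\begin{proposition}\label{prop:steiner}
Steiner symmetrizations satisfy \ref{a}--\ref{d}. Moreover,
$\A(X^u)<\A(X)$ whenever $m(X\Delta X^u)>0$.
\end{proposition}

\begin{proof}
\emph{Properties \ref{a} and \ref{b}.}
The map $X\mapsto X^u$ preserves inclusions, preserves the measure by
Fubini's theorem, and fixes each $B_t$. This gives \ref{b}. It also gives
$m(X^u\cap Y^u)\ge m((X\cap Y)^u)=m(X\cap Y)$, hence
$\rho(X^u,Y^u)\le\rho(X,Y)$; in particular the map is well defined on
$\Obj$. If $u_j\to u$, choose rotations $g_j\to\mathrm{id}$ with
$g_ju=u_j$. Then $X^{u_j}=g_j((g_j^{-1}X)^u)$, so
\[
  \rho(X^{u_j},X^u)\le\rho(g_j^{-1}X,X)+\rho(g_j(X^u),X^u)\to0,
\]
because isometries of $\R^d$ act continuously on $L^1(\R^d)$.

\emph{Property \ref{c} and strictness.}
On almost every line $L$ parallel to $u$, the sets $X$ and $X^u$ have the
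same finite length, and $X^u\cap L=\{x\in L:\phi(x)<c\}$ for some $c$
depending on $L$. Therefore
\begin{equation}\label{eq:bathtub}
  \int_L(\chi_X-\chi_{X^u})\,\phi
  =\int_L(\chi_X-\chi_{X^u})(\phi-c)
  =\int_{L\cap(X\Delta X^u)}|\phi-c| .
\end{equation}
Since $\phi=c$ at no more than two points of $L$, the right-hand side is
positive unless $L\cap(X\Delta X^u)$ has length zero. It remains to
integrate over the lines.

\emph{Property \ref{d}.}
We first show that, for a bounded Borel set $Z$ and $t>0$,
\begin{equation}\label{eq:smooth}
  Z^u+B_t\subseteq(Z+B_t)^u,\qquad\text{whence}\qquad
  m(Z^u+B_t)\le m(Z+B_t).
\end{equation}
Let $y+\tau u\in Z^u$ and $z+\eta u\in B_t$, with $y,z\in u^\perp$. The
section $(Z+B_t)[y+z]$ contains the nonempty set $Z[y]$ together with an
interval of length $|\eta|$ on each side of it. Its length is thus at least
$|Z[y]|+2|\eta|>2|\tau+\eta|$, which proves~\eqref{eq:smooth}.

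Given $X\in\Obj$ and $\varepsilon>0$, choose a compact set $K$ with
$\rho(X,K)<\varepsilon$, and then $R,t>0$ with $K\subseteq B_R$ and
$m(K+B_t)<m(K)+\varepsilon$. Tile $\R^d$ by cubes of diameter less than
$t$. For a word $w$, let $Q$ be the union of the cubes that meet $K^w$.
Then $K^w\subseteq Q\subseteq K^w+B_t$, and iterating~\eqref{eq:smooth}
gives
\[
  \rho(X^w,Q)\le\rho(X,K)+m(K+B_t)-m(K)<2\varepsilon .
\]
Since $K^w\subseteq B_R$, there are only finitely many possible sets $Q$.
So the orbit of $X$ is totally bounded, and its closure is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steiner}]
Let $w=(u_1,\dots,u_k)$ be a word with $Y^{u_k}\ne Y$ in $\Obj$, and let
$j$ be the first index with $Y^{u_j}\ne Y$. Then
\begin{equation}\label{eq:first}
  \A(Y^w)\le\A(Y^{u_1\dots u_j})=\A(Y^{u_j})<\A(Y).
\end{equation}
Hence a point that satisfies \ref{cont} and \ref{disc} is regular. By
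\ref{rec}, applied to a countable base of neighborhoods, $s_\star$ is
almost surely a cluster point of $(S_n)_{n\ge1}$.
Proposition~\ref{prop:abstract} gives the conclusion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
If \ref{disc} holds everywhere, then all points are regular. Every sequence
in $\Proj$ has a cluster point, so Proposition~\ref{prop:abstract} applies.
If \ref{disc} fails at $s$ for some $Y\ne Y^\star$, take $P^1_s$ as initial
distribution. Then almost surely $Y^{S_k}=Y$ for all $k$, and the iterates
of $Y$ are constant.
\end{proof}

\subsection{Polarizations and cap symmetrizations}\label{sec:cap}

Let $s=(e,r)\in\sph\times[0,+\infty)$, let $H=\{x:x\cdot e\le r\}$, and let
$\sigma$ be the reflection in $\partial H$. The \emph{polarization} of $X$
is
\[
  X^s=\bigl((X\cup\sigma X)\cap H\bigr)\cup(X\cap\sigma X).
\]
The \emph{cap symmetrization} replaces the section of $X$ by each sphere of
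center $re$ and radius $t$ with the cap of the same area centered at
$(r-t)e$. For $d=1$ the two operations coincide, so we take $d\ge2$ when
discussing caps. We shall use the following consequence of the definition.
\begin{enumerate}[label=($*$)]
\item\label{dens} If $Y\in\Obj$ is fixed by the polarization with
half-space $H$, and $x\notin H$ is a Lebesgue density point of $Y$, then so
is $\sigma x$.
\end{enumerate}

\begin{proposition}\label{prop:cap}
Polarizations and cap symmetrizations satisfy \ref{a}--\ref{d}. Moreover,
$\A(X^{(e,r)})<\A(X)$ whenever $r>0$ and $m(X\Delta X^{(e,r)})>0$.
\end{proposition}

\begin{proof}
\emph{Properties \ref{a} and \ref{b}} are proved as in
Proposition~\ref{prop:steiner}. If $(e_j,r_j)\to(e,r)$, one uses the
isometries $g_j(x)=r_je_j+R_j(x-re)$, where $R_j\to\mathrm{id}$ are
orthogonal maps with $R_je=e_j$.

\emph{Property \ref{c} and strictness.}
For a polarization we have
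\begin{equation}\label{eq:polar}
  \A(X)-\A(X^s)=\int_{X\setminus X^s}\bigl(\phi(x)-\phi(\sigma x)\bigr)\,dx,
\end{equation}
and $|x|^2-|\sigma x|^2=4r(x\cdot e-r)$, where $x\cdot e>r$ on
$X\setminus X^s$. For a cap symmetrization we use
$|re+t\theta|^2=r^2+t^2+2rt\,\theta\cdot e$ for $\theta\in\sph$. When
$r>0$, the caps are thus sublevel sets of $\phi$ on the spheres, the level
sets have zero area, and \eqref{eq:bathtub} applies with spheres in place
of lines. When $r=0$, the function $\phi$ is constant on each sphere and
$\A(X^s)=\A(X)$.

\emph{Property \ref{d} for polarizations.}
As in Proposition~\ref{prop:steiner}, it suffices to
prove~\eqref{eq:smooth} for $Z\neq\emptyset$. Let
$f=\operatorname{dist}(\cdot,Z)$. The function $g$ equal to
$\min(f,f\circ\sigma)$ on $H$ and to $\max(f,f\circ\sigma)$ outside $H$ is
$1$-Lipschitz, since the two formulas agree on $\partial H$. It vanishes on
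$Z^s$, so $Z^s+B_t\subseteq\{g<t\}=(Z+B_t)^s$.

\emph{Property \ref{d} for cap symmetrizations.}
We follow the minimization argument of~\cite{BT,BS}. The closure $\Orb$ of
the orbit of $X$ under polarizations is compact and stable under
polarizations. It suffices to show that $Z^s\in\Orb$ for each $Z\in\Orb$
and each cap symmetrization $s=(e,r)$. Let $Y$ minimize
$\int_Y\phi(x-q)\,dx$, with $q=(r-1)e$, over the nonempty compact set
$\{Y\in\Orb:Y^s=Z^s\}$. Consider the polarizations $(v,r\,e\cdot v)$ with
$v\cdot e>0$. Their hyperplanes pass through $re$, so they map this compact
set into itself. Their half-spaces contain $q$ in the interior, so they all
fix $Y$, by minimality and by~\eqref{eq:polar} with $\phi(\cdot-q)$ in
place of $\phi$. Represent $Y$ by its set of density points. If $x\in Y$,
$|x'-re|=|x-re|$ and $x'\cdot e<x\cdot e$, then \ref{dens} with
$v=(x-x')/|x-x'|$ gives $x'\in Y$. Hence the spherical sections of $Y$ are
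already the prescribed caps, up to their rims, and $Z^s=Y^s=Y\in\Orb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
By Proposition~\ref{prop:cap}, inequality~\eqref{eq:first} holds for the
words that appear in~\eqref{eq:disccap}. So $s_\star$ is regular, and we
conclude as for Theorem~\ref{thm:steiner}.
\end{proof}

\subsection{The last parameter in the discrimination condition}
\label{sec:counter}

The following variant of the final example of~\cite{DVS} shows that
Theorem~\ref{thm:cap} fails, for both families and in every dimension, if
$u_k$ is allowed to lie in $\sph\times\{0\}$ in~\eqref{eq:disccap}.

\begin{counterexample}
Fix $e\in\sph$, put $a=(-e,0)$ and $b=(e,0)$, and let $X$ be the unit ball
centered at $-e$. Then $X^a=-X$ and $(-X)^b=X$. The closed set
$F=\{s:X^s=X\}$ contains $b$ but not $a$. Choose a probability measure
$\lambda$ with support $F$, and consider the process with $S_1=b$ and
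\[
  P^1_a=\delta_b,\qquad
  P^1_s=\tfrac12(\lambda+\delta_a)\quad\text{for }s\ne a .
\]
Almost surely it visits $a$ and $b$ infinitely often, and $P^k_s$ is the
same for all $s\ne a$. Thus \ref{rec} and \ref{cont} hold at $s_\star=b$.
The set $X_n$ equals $-X$ when $S_n=a$ and equals $X$ otherwise, so the
iterates do not converge.

Yet the relaxed form of~\eqref{eq:disccap} holds with $k=1$. Indeed,
suppose that $Y^u=Y$ for $P^1_b$-almost every $u$. By continuity, $Y$ is
fixed by $a$ and by all of $F$. In the case of polarizations, $a$ and $b$
force $Y$ to be symmetric about $e^\perp$, and $F$ contains every
polarization whose half-space contains $-e$. Each half-space containing the
origin contains $e$ or $-e$, so all polarizations fix $Y$. In the case of
caps, $a$ and $b$ force $Y$ to be radial, and $F$ contains every $(e,r)$.
So $Y$ is fixed by every cap symmetrization $(v,r)$, and therefore by every
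polarization $(v,r)$. In both cases \ref{dens} shows that if $x$ is a
density point of $Y$ and $|x'|<|x|$, then $x'$ is one too. Hence
$Y=Y^\star$.
\end{counterexample}

\end{document}
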